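\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\Ga{{\it \Gamma}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\soc{\mathrm{Soc}}
\newcommand\AGL{\mathrm{AGL}}
\newcommand\Sy{\mathrm{S}}
\newcommand\Nor{\mathbf{N}}
\newcommand\Op{\mathbf{O}_{p'}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Graphs with a quasi-semiregular automorphism]
{A short proof of the structure theorem for prime-valent symmetric graphs
with a quasi-semiregular automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-identity automorphism of a graph is {\em quasi-semiregular} when it has
exactly one fixed vertex and all its other cycles are of equal length. Yin,
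Feng, Zhou and Jia showed that a connected symmetric graph of prime valency
$p\geq 5$ with such an automorphism is a Cayley graph of a special kind on a
$2$-group, or a nilpotent normal cover of a graph on which a nonabelian simple
group is arc-transitive.

We give a short proof of their theorem, valid for every odd prime $p$. Both
cases are read off from one subgroup, the largest normal $p'$-subgroup of an
arc-transitive group. Besides elementary group theory, the proof needs only one
application of Thompson's theorem on fixed-point-free automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs below are finite, and graphs are simple and undirected.
We write $V(\Ga)$ for the vertex set of a graph $\Ga$ and $\Aut(\Ga)$ for its
automorphism group. A subgroup $G\leq\Aut(\Ga)$ is {\em arc-transitive} if it is
transitive on the {\em arcs}, the ordered pairs of adjacent vertices. In that
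case $\Ga$ is said to be {\em $G$-arc-transitive}, or just {\em symmetric}.

A permutation group is {\em semiregular} if its point stabilizers are all
trivial, and a transitive semiregular group is {\em regular}. A permutation
$g\neq 1$ is {\em quasi-semiregular} if $\langle g\rangle$ fixes one point and
is semiregular on the others. This notion is due to Kutnar, Malni\v{c},
Mart\'{i}nez and Maru\v{s}i\v{c}~\cite{KMMM}. Feng, Hujdurovi\'{c}, Kov\'{a}cs,
Kutnar and Maru\v{s}i\v{c}~\cite{FHKKM} showed that $K_4$, the Petersen graph
and the Coxeter graph are the only connected cubic symmetric graphs with a
quasi-semiregular automorphism, and Yin and Feng~\cite{YF} completed the
tetravalent case. Yin, Feng, Zhou and Jia~\cite{YFZJ} then obtained a structure
theorem for all prime valencies $p\geq 5$, and Giudici, Morgan and
Praeger~\cite{GMP} have since studied quasi-semiregular elements in general
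permutation groups. The purpose of this paper is to simplify the proof of the
structure theorem. Its statement requires a few more definitions.

If $S$ is an inverse-closed set of non-identity elements of a group $M$, the
{\em Cayley graph} $\Cay(M,S)$ has the elements of $M$ as vertices, with $g$
and $h$ adjacent when $hg^{-1}\in S$. If $N$ is an intransitive normal subgroup
of a vertex-transitive group of automorphisms of $\Ga$, the {\em normal
quotient} $\Ga_N$ has the $N$-orbits as vertices, two distinct orbits being
adjacent when an edge of $\Ga$ joins them. We call $\Ga$ a {\em normal
$N$-cover} of $\Ga_N$ when the two valencies agree. The {\em socle} $\soc(G)$
of a group $G$ is generated by its minimal normal subgroups, and $G$ is
{\em almost simple} when $\soc(G)$ is nonabelian and simple. A group
automorphism is {\em fixed-point-free} when it moves every non-identity
element. Finally, $\Op(G)$ is the largest normal subgroup of $G$ of order prime
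to $p$.

The following is \cite[Theorem~1.1]{YFZJ}, with the subgroups $M$ and $N$ made
explicit and with $p=3$ allowed.

\begin{theorem}\label{th:main}
Suppose that $\Ga$ is a connected symmetric graph of odd prime valency $p$
which has a quasi-semiregular automorphism, and put $A=\Aut(\Ga)$.
\begin{enumerate}[\rm (1)]
\item Suppose that $A$ has a solvable arc-transitive subgroup $G$, and put
$M=\Op(G)$. Then $M$ is a $2$-group with a fixed-point-free automorphism
$\beta$ of order $p$, and $\Ga\cong\Cay(M,S)$ for an orbit $S$ of
$\langle\beta\rangle$ which consists of involutions and generates $M$.
\item Suppose that $A$ has no solvable arc-transitive subgroup, and put
$N=\Op(A)$. Then $N$ is nilpotent, $A/N$ is almost simple, and $\Ga$ is a
normal $N$-cover of $\Ga_N$. The graph $\Ga_N$ is connected, has valency $p$,
is $\soc(A/N)$-arc-transitive, and has a quasi-semiregular automorphism.
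\end{enumerate}
\end{theorem}

The proof in \cite{YFZJ} factors out a maximal intransitive normal subgroup and
argues separately in the two cases. In case~(2) it excludes, one after another,
a regular minimal normal subgroup of the quotient, a minimal normal subgroup
with several simple factors, and a second minimal normal subgroup. It relies on
Lorimer's theorem on normal quotients~\cite{Lor}, Godsil's description of the
normalizer of a regular subgroup~\cite{Godsil}, the structure of centralizers
of transitive groups, and several lemmas of~\cite{FHKKM}. One of these lemmas,
the nilpotency of semiregular normal subgroups, is a form of Thompson's
theorem~\cite{Thompson}.

We factor out $\Op(G)$ instead. The order of an arc-transitive group $G$ is
divisible by $p$ exactly once, so every normal subgroup properly containing
$\Op(G)$ contains a Sylow $p$-subgroup of $G$. Such a subgroup is
arc-transitive by the Frattini argument, and the socle of $G/\Op(G)$ is simple
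by a comparison of orders. The two parts of the theorem come from this socle
being abelian or nonabelian. The three exclusions disappear, and of the results
just listed only Thompson's theorem is still needed.

Several ingredients are known, and we prove them again to keep the argument
complete. Lemma~\ref{lm:sylow} and the parity argument that produces an
involution in $S$ come from \cite[Lemmas~3.1 and~3.2]{YFZJ}. The semiregularity
in Lemma~\ref{lm:core} is a standard argument for prime valency;
compare~\cite{Lor}. The fixed-point-free action on a semiregular normal
subgroup and the passage of quasi-semiregularity to a quotient appear
in~\cite{FHKKM}, and for the latter see also \cite[Lemma~2.1]{GMP}. The
description of $G/\Op(G)$ when $p$ divides $|G|$ exactly once is folklore in
group theory, and the related connection between quasi-semiregular elements and
strongly $p$-embedded subgroups is discussed in \cite[Section~3.1]{GMP}. Our
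contribution is to base the whole proof on $\Op(G)$. We do not revisit the
further results on valency five in~\cite{YFZJ}.

Section~\ref{sec:pre} states the group theory that we use,
Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}, and
Section~\ref{sec:final} comments on its statement.

As for notation, groups act on the right, $G_v$ is the stabilizer of $v$ in
$G$, and $v^G$ is the orbit of $v$. The normalizer in $G$ of a subgroup $H$ is
$\Nor_G(H)$, the set of neighbours of a vertex $v$ is $\Ga(v)$, and $n_p$ is
the largest power of $p$ that divides $n$.

\section{Preliminary}\label{sec:pre}

Along with Sylow's theorem, we use two elementary facts, which can be found in
\cite[Chapters~1 and~2]{DG}. The first is the Frattini argument.

\begin{proposition}\label{pro:basic}
Let $G$ be a group.
\begin{enumerate}[\rm (1)]
\item If $L\unlhd G$ and $P$ is a Sylow subgroup of $L$, then $G=\Nor_G(P)L$.
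\item A minimal normal subgroup of $G$ is a direct product of isomorphic simple
groups, which may be cyclic of prime order.
\end{enumerate}
\end{proposition}

The one deeper result is due to Thompson~\cite{Thompson}; see also
\cite[Chapter~10, Theorem~2.1]{DG}.

\begin{proposition}\label{pro:thompson}
If a group has a fixed-point-free automorphism of prime order, then it is
nilpotent.
\end{proposition}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Throughout this section, $p$, $\Ga$ and $A$ are as in Theorem~\ref{th:main},
$G$ is any arc-transitive subgroup of $A$, and $v$ is a vertex of $\Ga$. We
need three lemmas, and begin with the Sylow $p$-subgroups.

\begin{lemma}\label{lm:sylow}
We have $|G|_p=p$. Moreover, $G_v$ has a subgroup $P$ of order $p$ which fixes
no vertex other than $v$ and is transitive on $\Ga(v)$.
\end{lemma}

\begin{proof}
Let $\alpha\in A$ be quasi-semiregular. Then $\langle\alpha\rangle$ is
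semiregular on the $p$ neighbours of its fixed vertex. So $\alpha$ has order
$p$, and $|V(\Ga)|\equiv 1\pmod p$.

If a $p$-element of $A$ fixes a vertex and one of its neighbours, then it fixes
the other $p-1$ neighbours as well. By connectedness, a $p$-element fixing an
arc is therefore trivial, so arc stabilizers in $A$ have order prime to $p$.
As $A$ is transitive on the $p|V(\Ga)|$ arcs, we get $|A|_p=p$.

Since $G_v$ is transitive on $\Ga(v)$, it has a subgroup $P$ of order $p$, and
thus $|G|_p=p$. By Sylow's theorem $P$ is conjugate to $\langle\alpha\rangle$
in $A$. Hence $v$ is its only fixed vertex, and it permutes the $p$ neighbours
of $v$ transitively.
\end{proof}

Fix such a subgroup $P=\langle x\rangle$, and put $N=\Op(G)$. The normalizer of
$P$ preserves the set of fixed vertices of $P$, so
\begin{equation}\label{eq:norm}
\Nor_G(P)\leq G_v.
\end{equation}
The next two lemmas describe $N$ and the normal subgroups above it.

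\begin{lemma}\label{lm:core}
The group $N$ is semiregular and nilpotent, and $x$ centralizes no non-identity
element of $N$.
\end{lemma}

\begin{proof}
For every vertex $u$ we have $N_u\unlhd G_u$, so the orbits of $N_u$ on
$\Ga(u)$ have a common length. This length divides both $p$ and $|N|$, and so
is $1$. Thus an element of $N$ that fixes a vertex fixes all its neighbours,
and is trivial by connectedness. Hence $N$ is semiregular.

By \eqref{eq:norm}, an element of $N$ centralized by $x$ lies in $N_v=1$. So
either $N=1$, or conjugation by $x$ is a fixed-point-free automorphism of $N$
of order $p$. By Proposition~\ref{pro:thompson}, $N$ is nilpotent.
\end{proof}

\begin{lemma}\label{lm:top}
Every normal subgroup of $G$ that properly contains $N$ contains $P$ and is
arc-transitive. The socle of $G/N$ is simple and has order divisible by $p$.
\end{lemma}

\begin{proof}
Let $N<L\unlhd G$. Then $p$ divides $|L|$ by the definition of $N$. Since
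$|G|_p=p$, the order of $G/L$ is prime to $p$, and so $P\leq L$. The Frattini
argument and \eqref{eq:norm} give $G=G_vL$, whence $L$ is vertex-transitive. As
$P\leq L_v$ is transitive on $\Ga(v)$, the group $L$ is arc-transitive.

In particular, every minimal normal subgroup of $G/N$ contains $PN/N\neq1$, so
there is exactly one. It is a direct product of isomorphic simple groups, and
$p$ divides its order exactly once. So it has just one factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\soc(G/N)=K/N$. By Lemma~\ref{lm:top}, $K/N$ is simple, and $K$ is
arc-transitive and contains $P$.

\smallskip
(1) Take $G$ to be the given solvable group, so that $M=N$. Then $K/N$ has
order $p$, that is, $K=PN$. Hence $V(\Ga)=v^{PN}=v^N$, and $N$ is regular by
Lemma~\ref{lm:core}. Put $S=\{s\in N\mid v^s\in\Ga(v)\}$. For $g,h\in N$, the
vertices $v^g$ and $v^h$ are adjacent exactly when $hg^{-1}\in S$. So
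$1\notin S=S^{-1}$, and $g\mapsto v^g$ is an isomorphism from $\Cay(N,S)$ to
$\Ga$. Connectedness gives $N=\langle S\rangle$.

Let $\beta$ be the automorphism $g\mapsto x^{-1}gx$ of $N$, which is
fixed-point-free by Lemma~\ref{lm:core}. Since $(v^g)^x=v^{g^\beta}$ and $P$ is
transitive on $\Ga(v)$, the set $S$ is an orbit of $\langle\beta\rangle$ of
length $p$, and $\beta$ has order $p$. As $|S|$ is odd, inversion fixes some
element of $S$. This element is an involution, and hence so is every element of
$S$. The nilpotent group $N$ has a unique Sylow $2$-subgroup, which must then
contain $S$. Therefore $N$ is a $2$-group.

\smallskip
(2) Take $G=A$. The arc-transitive group $K$ is insolvable and $N$ is
nilpotent, so $K/N$ is nonabelian and $A/N$ is almost simple. Also $N$ is
intransitive, for otherwise $PN$ would be solvable and arc-transitive.

Every $N$-orbit has size prime to $p$, so a $P$-invariant $N$-orbit contains a
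fixed vertex of $P$. Thus $v^N$ is the only $N$-orbit fixed by $P$, and $x$
induces a quasi-semiregular automorphism of $\Ga_N$. In particular, the kernel
of $A$ on $V(\Ga_N)$ does not contain $P$. By Lemma~\ref{lm:top} this kernel is
$N$, and so $A/N\leq\Aut(\Ga_N)$. The graph $\Ga_N$ is connected because $\Ga$
is. Each of its arcs is the image of an arc of $\Ga$, so it is
$K/N$-arc-transitive.

It remains to find the valency of $\Ga_N$. Since $\Ga_N$ is connected and has
more than one vertex, $v^N$ has a neighbour in $\Ga_N$. Every edge of $\Ga$
meeting $v^N$ is the image under $N$ of an edge at $v$, so each neighbour of
$v^N$ has the form $w^N$ with $w\in\Ga(v)$. The neighbours of $v^N$ therefore
form a single $P$-orbit. None of them is fixed by $P$, so there are exactly $p$
of them. Hence $\Ga_N$ has valency $p$, and $\Ga$ is a normal $N$-cover of
$\Ga_N$.
\end{proof}

\section{Final remark}\label{sec:final}

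In Theorem~\ref{th:main}~(2), the almost simple group $A/N$ has no non-trivial
solvable normal subgroup. So $N=\Op(A)$ is both the Fitting subgroup and the
solvable radical of $A$, and it is the only nilpotent normal subgroup with an
almost simple quotient. In part~(1), on the other hand, $\Op(G)$ cannot in
general be replaced by $\Op(A)$. For $\Ga=K_8$ and $p=7$, the solvable group
$G=\AGL_1(8)$ is arc-transitive and $|\Op(G)|=8$, while $A=\Sy_8$ has
$\Op(A)=1$.

The assumption that $p$ is odd was used only to find an involution in $S$. It
cannot be dropped: the reflections of a cycle of odd length are
quasi-semiregular and its automorphism group is solvable, but such a cycle is
not a Cayley graph on a $2$-group.

\end{document}
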